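\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Centralizers of partial normal subgroups in arbitrary linking localities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
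Let $\N$ be a partial normal subgroup of a linking locality $(\L,\Delta,S)$, and let $\N^\perp$ be the largest partial normal subgroup commuting with $\N$. Henke proved that $\N^\perp\cap S=C_S(\N)$ provided the object set $\Delta$ is large enough. We prove this equality for every linking locality and every prime. The main ingredient is a theorem on control of the center of a weakly normal subsystem, whose proof for $p=2$ combines pushing up with an analysis of dihedral subgroups. An example shows that the equality can fail for a locality of objective characteristic $p$ over a saturated fusion system.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Commuting partial normal subgroups}
Fix a prime $p$ and a locality $(\L,\Delta,S)$ with fusion system $\F=\F_S(\L)$. It is of \emph{objective characteristic $p$} if $N_\L(P)$ has characteristic $p$ for all $P\in\Delta$. It is a \emph{linking locality} if in addition $\F^{cr}\subseteq\Delta$.

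A partial normal subgroup $\M$ \emph{commutes with} a partial normal subgroup $\N$ if, whenever a product $mn$ with $m\in\M$ and $n\in\N$ is defined, $nm$ is defined and equal to $mn$. By the main theorem of Henke \cite[Theorem~1]{He}, there is a largest partial normal subgroup $\N^\perp$ commuting with $\N$, and $\N^\perp\cap S\leq C_S(\N)$. Part (f) of that theorem gives equality for linking localities satisfying $\F^q\subseteq\Delta$ or $\delta(\F)\subseteq\Delta$. A more technical sufficient condition, weak $\N$-repleteness, appears in \cite[Corollary~9.9]{He}. We show that no condition is needed.

\begin{Th}\label{T:main}
Let $(\L,\Delta,S)$ be a linking locality and $\N\unlhd\L$. Then
\[\N^\perp\cap S=C_S(\N).\]
\end{Th}

The difficulty is that shrinking $\Delta$ removes elements from $\N$, so that $C_S(\N)$ could grow, while $\N^\perp\cap S$ stays the same. For this reason, several results of \cite{He} are phrased in terms of groups $C_S^\circ(\N)$ and $Z^\circ(\N)$ computed in a subcentric locality containing $\L$. They can now be stated inside $\L$.

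\begin{Cor}\label{C:main}
Let $(\L,\Delta,S)$ be a linking locality over $\F$, let $\N\unlhd\L$ and $T:=\N\cap S$.
\begin{itemize}
\item[(a)] $C_\L(\N)\subseteq\N^\perp=C_S(\N)\,O^p_{N_\L(T)}(C_\L(T))$ and $Z(\N)=\N\cap\N^\perp$.
\item[(b)] $C_S(\N)$ is strongly closed in $\F$, and it does not change when $\L$ is expanded to a linking locality with more objects.
\item[(c)] $\N^\perp\subseteq\N$ if and only if $C_S(\N)\leq T$.
\end{itemize}
\end{Cor}

\subsection*{Control of the center}
We deduce Theorem~\ref{T:main} from a result on fusion systems. For a $p$-group $T$, write $\A(T)$ for the set of its elementary abelian subgroups of maximal order.

\begin{Th}\label{T:center}
Let $\F$ be a saturated fusion system over $S$, and let $\E$ be a weakly normal subsystem over $T$. Suppose $z\in T\cap Z(S)$ has order $p$ and $z\notin Z(\E)$. Then at least one of the following holds.
\begin{itemize}
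\item[(a)] There is $P\in\E^c$ such that $S=N_S(P)T$ and $\Aut_\E(P)$ does not fix $z$.
\item[(b)] $p=2$, and $\Aut_\E(P)$ does not fix $z$ for any $P\leq T$ whose center contains a member of $\A(T)$.
\end{itemize}
\end{Th}

Alternative (b) cannot be omitted: (a) fails for the $2$-fusion system of $A_6$ inside that of $PGL_2(9)$.

\subsection*{Localities of objective characteristic $p$}
Parts (d) and (e) of \cite[Theorem~1]{He} also contain statements about linking localities. These hold more generally, whereas Theorem~\ref{T:main} does not.

\begin{Th}\label{T:objective}
\begin{itemize}
\item[(a)] Let $(\L,\Delta,S)$ be of objective characteristic $p$ and $\M,\N\unlhd\L$. Then $\M$ commutes with $\N$ if and only if $\M\cap S\leq C_S(\N)$ and $\N\cap S\leq C_S(\M)$. In that case $S_{mn}=S_{(m,n)}$ whenever $m\in\M$, $n\in\N$ and $mn$ is defined.
\item[(b)] There is a locality $(\L,\Delta,S)$ of objective characteristic $2$ over a saturated fusion system, and there is $\N\unlhd\L$, such that $\N^\perp\cap S\neq C_S(\N)$.
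\end{itemize}
\end{Th}

\subsection*{Overview and comparison to earlier work}
Besides \cite{He}, which builds on work of Chermak, the closest result we know is due to Chermak and Henke \cite[Theorems~A and~E]{CH}. They attach to $\N$ a normal subsystem $\E$ of $\F$ in such a way that $\N^\perp$ corresponds to $C_\F(\E)$. They also prove $\E=\F_{S\cap\N}(\N)$ under the hypothesis $F^*(\F)^{cr}\subseteq\Delta$. In their language, Theorem~\ref{T:main} says that $C_S(\N)=C_S(\E)$ for every $\Delta$.

For odd $p$, Theorem~\ref{T:center} is a consequence of Glauberman's theorem that the normalizer of the Thompson subgroup controls the center \cite{Gl}, in the version for fusion systems \cite{DGMP}. The new content of Theorem~\ref{T:center} lies at the prime $2$, where that theorem is false.

Lemma~\ref{L:local} is a variation on Glauberman's norm argument. Its conclusion is modeled on the solitary offenders of Glauberman and Lynd \cite{GL}, and its last step is Baumann's argument (see \cite[Section~9.2]{KS}). Towers of dihedral subgroups above an essential subgroup occur, in a different setting, in work of Andersen, Oliver and Ventura \cite{AOV}. The proof of Theorem~\ref{T:objective}(a) adapts that of \cite[Lemma~9.7]{He}.

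Sections~\ref{S:groups} and \ref{S:dihedral} are purely group-theoretic. Theorems~\ref{T:center}, \ref{T:main} and \ref{T:objective} are proved in Sections~\ref{S:center}, \ref{S:main} and \ref{S:objective} respectively.

\subsection*{Background references}
We use the notation of \cite{He}; in particular, maps act on the right. Standard facts on fusion systems, including Alperin's fusion theorem, models and factor systems, can be found in \cite{AKO}. The results on localities that we need are recalled in Sections~\ref{S:main} and \ref{S:objective}. The only other substantial input is the pushing up theorem stated as Theorem~\ref{T:pushing}.

\section{Some group-theoretic lemmas}\label{S:groups}

Let $P$ be a $p$-group, and let $p^{d(P)}$ be the order of the members of $\A(P)$. Set
\[J(P):=\gen{\A(P)},\qquad B(P):=C_P(\Omega_1(Z(J(P)))),\qquad \mu(P):=(d(P),|J(P)|,|B(P)|).\]
The triples $\mu(P)$ are ordered lexicographically. A member of $\A(P)$ contains every elementary abelian subgroup of $P$ that it centralizes. In particular, it contains $\Omega_1(Z(J(P)))$.

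\begin{lemma}\label{L:mu}
Let $X\leq P$.
\begin{itemize}
\item[(a)] $\mu(X)\leq\mu(P)=\mu(B(P))$. If $\mu(X)=\mu(P)$, then $J(X)=J(P)$ and $B(X)=B(P)$.
\item[(b)] If $X=B(X)\neq B(P)$, then $\mu(N_P(X))>\mu(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $d(X)=d(P)$, then $J(X)\leq J(P)$. If $J(X)=J(P)$, then $B(X)\leq B(P)$. Since also $J(P)\leq B(P)$, this gives (a). If $X=B(X)$ and $\mu(N_P(X))=\mu(X)$, then $X=B(N_P(X))$ is characteristic in $N_P(X)$. This forces $N_P(X)=P$ and $X=B(P)$.
\end{proof}

A transvection of an $\mathbb{F}_2$-space is a map $\tau(v,\lambda)\colon w\mapsto w+\lambda(w)v$, where $v\neq0$ and $\lambda\neq 0$ is a linear form with $\lambda(v)=0$. Its \emph{center} is $v$ and its \emph{axis} is $\ker\lambda$. We have
\begin{equation}\label{E:tv}
\tau(v',\lambda')^{\tau(v,\lambda)}=\tau\bigl(v'+\lambda(v')v,\ \lambda'+\lambda'(v)\lambda\bigr).
\end{equation}
The transvections $\tau(v,\lambda)$ and $\tau(v',\lambda')$ commute if $\lambda(v')=\lambda'(v)=0$. They generate $S_3$ if both values are $1$, and $D_8$ otherwise.

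\begin{lemma}\label{L:local}
Let $G$ be a finite group with Sylow $p$-subgroup $R$, and set $X:=B(R)$. Let $z\in Z(R)\cap O_p(G)$ have order $p$, and assume $N_G(X)\leq C_G(z)\neq G$. Then $p=2$, and there are a $3$-element $k\in G$ and an involution $a\in X$ with the following properties:
\begin{itemize}
\item[(a)] $z^{\gen{k}}=\{z,z_1,z_2\}$ consists of three commuting involutions of $X$;
\item[(b)] $a$ inverts $k$ and interchanges $z_1$ and $z_2$;
\item[(c)] $X_1:=C_X(z_1)=C_X(z_2)$ has index $2$ in $X$ and is normalized by $k$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that every proper subgroup of $G$ containing $R$ centralizes $z$. Set $\Lambda:=z^G$ and $U:=\gen{\Lambda}\leq\Omega_1(Z(O_p(G)))$, so $U\leq R$. In the first three steps we write $U$ additively. Put $\ov G:=G/C_G(U)$. As $O_p(\ov G)\leq\ov R$ fixes $z$, it fixes every element of $\Lambda$. Hence $O_p(\ov G)=1$.

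\smallskip
\emph{Step 1: If $\ov W\neq1$ is weakly closed in $\ov R$ with respect to $\ov G$, then $z$ is the only element of $\Lambda$ fixed by $\ov W$. This applies to $\ov{J(R)}$.}

The group $N_{\ov G}(\ov W)$ is a proper subgroup containing $\ov R$, so it fixes $z$. Suppose $\ov W$ fixes $z^g$. By Sylow's theorem $\ov W^{g^{-1}h}\leq\ov R$ for some $h\in C_G(z)$. Then $g^{-1}h$ normalizes $\ov W$, and so $z^g=z$.

If $A\in\A(R)$ and $\ov A^{g}\leq\ov R$, then $A^{gc}\leq R$ for some $c\in C_G(U)$. So $\ov{J(R)}$ is weakly closed. If it were trivial, then $U\leq\Omega_1(Z(J(R)))$ and $X=B(C_R(U))$. The Frattini argument would give $G=C_G(U)N_G(X)\leq C_G(z)$, a contradiction.

\smallskip
An elementary abelian $p$-subgroup $\ov A$ of $\ov G$ is a \emph{best offender} if $|\ov A||C_U(\ov A)|\geq|\ov A_0||C_U(\ov A_0)|$ for all $\ov A_0\leq\ov A$. If $A\in\A(R)$, then $\ov A$ is a best offender. To see this, compare $|A|$ with $|A_0C_U(A_0)|$ for $C_A(U)\leq A_0\leq A$, noting that $A_0\cap U=C_U(A)$. If $\ov A$ is a best offender and $U_0\leq U$ is $\ov A$-invariant, then taking $\ov A_0=C_{\ov A}(U_0)$ gives
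\begin{equation}\label{E:offender}
|\ov A/C_{\ov A}(U_0)|\geq|U_0/C_{U_0}(\ov A)|.
\end{equation}

\emph{Step 2: We have $p=2$, and $J(R)$ has an orbit $\{z_1,z_2\}\subseteq\Lambda$ of length $2$ which is invariant under $X$ and under every best offender in $\ov R$.}

The sum of the elements of $\Lambda$ is fixed by $G$, so it differs from $z$. Hence some $R$-orbit $O\subseteq\Lambda\setminus\{z\}$ has nonzero sum. The socle of the permutation module $\mathbb{F}_pO$ is spanned by the orbit sum. So the elements of $O$ are linearly independent in $U$.

Let $\ov A\leq\ov R$ be a best offender whose orbits on $O$ have lengths $n_1,\dots,n_r$. As $\ov A$ is abelian, \eqref{E:offender} yields
\[\prod_i n_i\geq|\ov A/C_{\ov A}(O)|\geq\prod_i p^{n_i-1}.\]
A power $n$ of $p$ satisfies $n<p^{n-1}$ unless $n=1$ or $n=p=2$. So either $\ov A$ acts trivially on $O$, or $p=2$ and $\ov A$ induces on $O$ a group generated by transpositions.

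Fix $z_1\in O$. By Step~1 it is moved by some member of $\A(R)$. Thus $p=2$, and $R$ induces a transposition $(z_1\,z_2)$ on $O$. Distinct transpositions in a $2$-group are disjoint. Therefore every best offender in $\ov R$ leaves $\{z_1,z_2\}$ invariant. In particular $v:=z_1+z_2\in\Omega_1(Z(J(R)))$, so $X$ fixes $v$. By linear independence, $X$ leaves $\{z_1,z_2\}$ invariant.

\smallskip
By Step~1 applied to weak closures, every nontrivial best offender has a conjugate in $\ov R$ which interchanges $z_1$ and $z_2$.

\smallskip
\emph{Step 3: The stabilizer $G_1$ in $G$ of the set $\{z,z_1,z_2\}$ induces $S_3$ on it.}

Let $\ov A\leq\ov R$ be a nontrivial best offender of minimal order, chosen to interchange $z_1$ and $z_2$. Then $C_{\ov A}(z_1)$ has index $2$ in $\ov A$ and more fixed points than $\ov A$. So it is a best offender, and hence trivial. Thus $\ov A$ is generated by a transvection $\tau$ with center $v$.

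No two distinct transvections in $\ov G$ have the same axis. Otherwise they would generate a best offender of order $4$ whose involutions all have the same fixed points. A conjugate of it would have $\{z_1,z_2\}$ as an orbit, which is impossible. By \eqref{E:tv} it follows that $\lambda(v'')=\lambda''(v')$ for any two transvections $\tau(v',\lambda)$ and $\tau(v'',\lambda'')$ in $\ov G$. So any two transvections in $\ov G$ commute or generate $S_3$.

No two distinct transvections in $\ov G$ have the same center either. Suppose $\ov G$ contains $\tau(u,\lambda_1)\neq\tau(u,\lambda_2)$, and thus also $\tau(u,\lambda_1+\lambda_2)$. As $O_2(\ov G)=1$, the first of these fails to commute with some conjugate $\tau(u',\lambda')$. Then $\lambda'(u)=1$. So $\lambda_1$, $\lambda_2$ and $\lambda_1+\lambda_2$ all take the value $1$ on $u'$, which is absurd.

Let $\mathcal T$ be the set of transvections in $\ov R$. They commute pairwise and generate best offenders, and only $\tau$ has center $v$. So $\mathcal T_0:=\mathcal T\setminus\{\tau\}$ fixes $z_1$. A Sylow $2$-subgroup of $C_{\ov G}(z_1)$ containing $\mathcal T_0$ is a Sylow $2$-subgroup of $\ov G$. It therefore contains exactly one further transvection $\tau'$, and $\tau'\neq\tau$.

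No $2$-subgroup of $\ov G$ contains $\mathcal T\cup\{\tau'\}$. So $\gen{\tau,\tau'}\cong S_3$, and this group commutes with $\mathcal T_0$. The orbit of $z_1$ under $\gen{\tau,\tau'}$ has the form $\{z_1,z_2,w\}$ with $w$ fixed by $\tau$. As $w$ is also fixed by $\mathcal T_0$, Step~1 applied to $\gen{\mathcal T}$ gives $w=z$.

\smallskip
\emph{Step 4: We construct $a$ and $k$.}

Let $R_1$ be a Sylow $2$-subgroup of $G_1$ containing $X$. By Lemma~\ref{L:mu}, $J(R_1)=J(R)$ and $B(R_1)=X$. The group $Q:=C_{R_1}(z_1)$ is a Sylow $2$-subgroup of the kernel of $G_1$ on $\{z,z_1,z_2\}$. So $N_{G_1}(Q)$ induces $S_3$ on this set.

Choose $A\in\A(R)$ and $a\in A$ interchanging $z_1$ and $z_2$. Then $C_A(z_1)\gen{z_1}\in\A(Q)\subseteq\A(R)$, and this group contains $\Omega:=\Omega_1(Z(J(Q)))$. Hence $[\Omega,a]\leq V:=\gen{zz_1,zz_2}$. Moreover, $\Omega$ contains $V$ and $Z:=\Omega_1(Z(J(R)))$.

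Let $a'$ be an $N_{G_1}(Q)$-conjugate of $a$ fixing $z_1$, and let $k$ generate the Sylow $3$-subgroup of $\gen{aa'}$. Then (a) and (b) hold. Since $k$ centralizes $\Omega/V$, it normalizes $VZ$. So it normalizes $C_Q(VZ)=C_Q(Z)=Q\cap X=X_1$.
\end{proof}

The next theorem is the case $p^n=2$ of Stellmacher's form \cite[Theorem~1]{St} of the pushing up theorem of Baumann \cite{Ba} and Niles \cite{Ni}.

\begin{theorem}\label{T:pushing}
Let $H$ be a finite group with a nonabelian Sylow $2$-subgroup $X$, such that $H/O_2(H)$ is dihedral of order $2\cdot3^m$ with $m\geq1$. If no nontrivial characteristic subgroup of $X$ is normal in $H$, then $[O_2(H),O^2(H)]$ has order $4$.
\end{theorem}

\section{Four-subgroups and dihedral subgroups}\label{S:dihedral}

\textbf{Throughout this section let $S$ be a $2$-group, let $T\unlhd S$, and let $V\leq T$ be a four-group. Set $\V:=V^S$, $d:=d(C_T(V))$, and $Y_W:=J(C_T(W))$ for $W\in\V$. Assume the following.}
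\begin{itemize}
\item[(V1)] $V\cap\Phi(C_T(V))=1$.
\item[(V2)] $N_S(Y_V)\leq N_S(V)$.
\item[(V3)] There is $V'\in\V$ such that $D:=VV'\cong D_8$ and $J(N_T(V))=D\times J_0$ for some subgroup $J_0$.
\end{itemize}

The groups $Y_W$ all have the same order, and each is generated by elementary abelian subgroups of order $2^d$. So (V2) implies:
\begin{equation}\label{E:unique}
\text{if $W,W'\in\V$ and $Y_W$ centralizes $W'$, then $W=W'$.}
\end{equation}
From (V3) we get $d(N_T(V))=d$ and $Y_V=V\times J_0$. Comparing orders, $Y_{V'}=V'\times J_0$. Our goal is the following dichotomy.

\begin{prop}\label{P:dichotomy}
Either every member of $\A(T)$ contains a member of $\V$, or there is an elementary abelian group $W$ with $V\leq W\leq T$ and $S=N_S(W)T$.
\end{prop}

Call $M\leq T$ \emph{admissible} if $M$ is dihedral of order at least $8$ and all its four-subgroups lie in $\V$. In the next two lemmas $M$ is admissible of order $2n$. We let $c\in M$ have order $n$, let $c_0\in\gen c$ have order $4$, and put $v:=c_0^2$.

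\begin{lemma}\label{L:involution}
For every involution $a\in N_T(M)$ one of the following holds:
\begin{itemize}
\item[(i)] $a$ centralizes $M$;
\item[(ii)] $a$ inverts $c_0$ and centralizes a four-subgroup of $M$;
\item[(iii)] $a$ inverts $c$, the group $M\gen a$ is dihedral of order $4n$, and $a$ interchanges the two $M$-classes of four-subgroups of $M$.
\end{itemize}
In particular, $|A:C_A(M)|\leq2$ for every elementary abelian subgroup $A$ of $N_T(M)$.
\end{lemma}

\begin{proof}
Fix a noncentral involution $u\in M$, and write $c^a=c^r$ and $u^a=c^su$. Then $r^2\equiv1$ and $(r+1)s\equiv0$ modulo $n$.

Suppose $r\equiv1\pmod4$. Then $r\equiv1$ and $s\equiv0$ modulo $n/2$, so $a$ centralizes $M/\gen v$. If $w^a=wv$ for a noncentral involution $w\in M$, then $ac_0$ centralizes $\gen{v,w}\in\V$ and has square $v$. This contradicts (V1), so (i) holds.

Suppose $r\equiv-1\pmod4$. Then $r\equiv-1$ modulo $n/2$. If $s$ is even, then $w:=c^{s/2}u$ satisfies $w^a\in\{w,wv\}$. So $a$ centralizes $w$ or $wc_0$, and (ii) holds. If $s$ is odd, then $r\equiv-1$ modulo $n$, and $(au)^2=c^s$ generates $\gen c$. This gives (iii).

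The last assertion follows because $C_A(M)=C_A(c_0)$.
\end{proof}

\begin{lemma}\label{L:merge}
Let $M\unlhd X\leq T$, and assume $Y_W\leq X$ for every four-subgroup $W$ of $M$. Then there is an admissible group $M^+$ with $M\leq M^+\unlhd X$ such that $Y_W\leq X$ for every four-subgroup $W$ of $M^+$, and such that the $N_S(X)$-conjugates of $M^+$ generate their direct product.
\end{lemma}

\begin{proof}
All $N_S(X)$-conjugates of $M$ satisfy the hypothesis on $M$. Let $M^+$ be generated by those conjugates whose center is $\gen v$.

Let $M'\neq M$ be such a conjugate. Choose a four-subgroup $W=\gen{v,w}$ of $M'$ with $W\not\leq M$. By (V1), $w$ does not centralize $M$. Each $A\in\A(C_T(W))$ contains $w$ and lies in $X$, so $A=\gen wC_A(M)$ by Lemma~\ref{L:involution}. If $w$ centralized a four-subgroup of $M$, then so would $Y_W$, contrary to \eqref{E:unique}.

Hence $w$ is as in Lemma~\ref{L:involution}(iii). Then $\gen c=[M,w]\leq M'$, so $M'=\gen{c,w}$. Thus $MM'=M\gen w$ is dihedral of order $4n$. Each of its four-subgroups lies in $M$ or in $M'$.

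Suppose there is a third such conjugate $M''=\gen{c,w'}$. After multiplying $w'$ by a power of $c$, we may assume that $y:=ww'$ centralizes $M$. By the previous paragraph applied to $M'$ and $M''$, the group $M'M''$ is dihedral of order $4n$. Its element $y$ centralizes $c$ and lies outside $\gen c$. So $y$ has order $2n$ and $y^n=v$, contradicting (V1). Therefore $M^+$ is admissible, and each of its four-subgroups lies in a conjugate of $M$.

Let $M_1,\dots,M_l$ be the distinct $N_S(X)$-conjugates of $M^+$. They are normal in $X$, and their centers are distinct subgroups of $Z(X)$. If $M_i\cap M_j\neq1$, then $Z(M_j)\leq M_i\cap Z(X)$, so $i=j$. Hence the $M_i$ commute pairwise. If $M_1\cap M_2\cdots M_l\neq1$, then
\[Z(M_1)\leq Z(M_2)\cdots Z(M_l)\leq\Phi(M_2\cdots M_l)\leq\Phi(C_T(M_1)),\]
contrary to (V1). By symmetry the product is direct.
\end{proof}

\begin{lemma}\label{L:rank}
Let $M_1,\dots,M_m$ be admissible subgroups generating their direct product. Suppose they are permuted transitively by an elementary abelian subgroup $A\leq T$ with $|A|\geq2^d$. Then $m=1$ and $|A|=2^d$.
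\end{lemma}

\begin{proof}
By Lemma~\ref{L:involution}, $A_0:=C_A(M_1)$ has index at most $2m$ in $A$. As $A$ is abelian, $A_0$ centralizes every $M_i$. Choose four-subgroups $V_i\leq M_i$ and set $W:=V_1\cdots V_m$. Then $A_0\cap W$ lies in $Z(M_1)\times\dots\times Z(M_m)$ and is centralized by $A$, so $|A_0\cap W|\leq2$. The group $A_0W$ is elementary abelian and centralizes $V_1$. Hence
\[2^d\geq|A_0W|\geq|A|\cdot4^{m-1}/m,\]
and the assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:dichotomy}]
Set $J_1:=J(N_T(V))$ and $J_{i+1}:=J(N_T(J_i))$. We claim that for each $i\geq1$ we have $d(J_i)=d$, and that there is an admissible group $M$ such that
\begin{itemize}
\item $V\leq M\unlhd J_i$;
\item $Y_W\leq J_i$ for all four-subgroups $W$ of $M$;
\item the $N_S(J_i)$-conjugates of $M$ generate their direct product.
\end{itemize}
For $i=1$, apply Lemma~\ref{L:merge} to $D\unlhd J_1$. Assume the claim holds for $i$. By Lemma~\ref{L:rank}, every member of $\A(N_T(J_i))$ has order $2^d$ and normalizes $M$. So $d(J_{i+1})=d$, $J_i\leq J_{i+1}$ and $M\unlhd J_{i+1}$. Lemma~\ref{L:merge} now gives the claim for $i+1$.

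For large $i$ we have $J_i=J_{i+1}$. Then $J_i$ is characteristic in $N_T(J_i)$, so $J_i=J(T)$. Thus $d(T)=d$, and $V$ lies in an admissible group $M_1\unlhd J(T)$ whose $S$-conjugates $M_1,\dots,M_l$ generate their direct product.

Suppose $A\in\A(T)$ contains no member of $\V$. Then $A$ centralizes no member of $\V$. By Lemma~\ref{L:involution}, for each $i$ the elements of $A\setminus C_A(M_i)$ interchange the two classes of four-subgroups of $M_i$. The action on these classes gives a homomorphism $A\to(\mathbb Z/2)^l$ with kernel $A_0:=C_A(M_1\cdots M_l)$.

Choose four-subgroups $V_i\leq M_i$ with $V_1=V$, and set $W:=V_1\cdots V_l$. As $A_0\cap W\leq Z(M_1)\cdots Z(M_l)$, we have $2^d\geq|A_0W|\geq2^l|A_0|$. So the homomorphism is surjective. Consequently $M_1\cdots M_lA\leq T$ is transitive on the set of all products of one four-subgroup from each $M_i$. This set is $S$-invariant, so $S=N_S(W)T$.
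\end{proof}

\section{The proof of Theorem~\ref{T:center}}\label{S:center}

\textbf{Throughout this section let $\F$, $\E$, $S$, $T$ and $z$ be as in Theorem~\ref{T:center}.}

Call $X\leq T$ \emph{moving} if $z\in X$ and $\Aut_\E(X)$ does not fix $z$. Moving subgroups exist by Alperin's fusion theorem, since $z\notin Z(\E)$. Note that $S$-conjugates of moving subgroups are moving.

\begin{lemma}\label{L:centric}
If there is a moving subgroup $X$ with $S=N_S(X)T$, then Theorem~\ref{T:center}(a) holds.
\end{lemma}

\begin{proof}
The subsystem $C_\F(z)$ is saturated over $S$. Choose $\varphi\in\Hom_{C_\F(z)}(N_S(X),S)$ such that $Y:=X\varphi$ is fully normalized in $C_\F(z)$. Since $\E$ is $\F$-invariant and $z\varphi=z$, the group $Y$ is moving. Since $T$ is strongly closed, $|N_S(X)\varphi\,T|=|N_S(X)T|$, so $S=N_S(Y)T$.

Let $\psi\in\Hom_\F(Y,S)$. There is $\chi\in\Hom_\F(C_S(z\psi),S)$ with $z\psi\chi=z$. As $Y$ is fully centralized in $C_\F(z)$, we obtain $|C_S(Y\psi)|\leq|C_S(Y\psi\chi)|\leq|C_S(Y)|$. So $Y$ is fully $\F$-centralized.

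By the extension axiom in $\F$ and the strong closure of $T$, the group $Y$ is also fully $\E$-centralized. Hence $P:=YC_T(Y)$ is $\E$-centric, and every $\E$-automorphism of $Y$ extends to $P$. As $N_S(Y)\leq N_S(P)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:center}]
By Lemma~\ref{L:centric} we may assume that
\begin{equation}\label{E:star}
\text{no moving subgroup $X$ satisfies $S=N_S(X)T$,}
\end{equation}
and we have to prove (b). Let $\mu_0$ be the maximum of $\mu(N_T(X))$ over all moving subgroups $X$. Call a moving subgroup \emph{extremal} if it attains this maximum.

\smallskip
\emph{Step 1: If $z\in X\leq T$ and $\mu(X)\geq\mu_0$, then every $\E$-morphism defined on $X$ fixes $z$.}

Otherwise Alperin's fusion theorem provides a moving subgroup $P$ containing an isomorphic copy of $X$. Then $B(P)$ is moving, and $B(P)\neq B(T)$ by \eqref{E:star}. Lemma~\ref{L:mu} gives $\mu(N_T(B(P)))>\mu(P)\geq\mu_0$, a contradiction.

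We record two consequences of Lemma~\ref{L:mu} and Step~1.
\begin{itemize}
\item[(E1)] If $Y$ is moving and $X\leq N_T(Y)$ satisfies $\mu(X)=\mu_0$, then $Y$ is extremal, $J(N_T(Y))=J(X)$ and $B(N_T(Y))=B(X)$.
\item[(E2)] If $Y$ is extremal, choose $\varphi\in\Hom_\E(N_T(Y),T)$ with $Y\varphi$ fully $\E$-normalized. Then $z\varphi=z$, the group $Y\varphi$ is extremal, and $J(N_T(Y\varphi))=J(N_T(Y))\varphi$.
\end{itemize}

\emph{Step 2: We show that $p=2$ and construct a four-group $V$.}

If $Y$ is extremal and fully $\E$-normalized, then $YC_T(Y)$ is extremal and $\E$-centric. So by (E2) there is an extremal, $\E$-centric, fully $\E$-normalized subgroup $Q$. Let $G$ be a model for $N_\E(Q)$, with Sylow subgroup $R:=N_T(Q)$, and set $X:=B(R)$. Then $\mu(X)=\mu_0$, so $N_G(X)$ centralizes $z$ by Step~1.

Now Lemma~\ref{L:local} gives $p=2$, together with $k$, $a$, $z_1$, $z_2$ and $X_1$. Set
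\[H:=X\gen k,\qquad V:=\gen{zz_1,zz_2},\qquad v:=z_1z_2,\qquad \hat V:=V\gen z.\]
Then $X$ is a Sylow $2$-subgroup of $H$, we have $O_2(H)=X_1=C_X(V)$, and $H/X_1$ is dihedral of order $2|k|$. Moreover $V\unlhd H$, and $k$ induces an $\E$-automorphism of $X_1$. These are the only properties of $G$ that we use from now on.

By (E1), $\hat V$ is extremal. Identifying $X$ with its image under a morphism as in (E2), we may therefore assume that $\hat V$ is fully $\E$-normalized.

\smallskip
\emph{Step 3: We have $[X_1,k]=V$.}

Let $C$ be the largest subgroup of $X$ normalized by both $H$ and $N_S(X)$. Then $C\leq X_1$. Suppose $z\in C$. Then $C$ is moving, so $\mu(N_T(X))\leq\mu(N_T(C))\leq\mu_0=\mu(X)$. By Lemma~\ref{L:mu}(b), $X=B(T)$. Thus $C\unlhd S$, contrary to \eqref{E:star}. So $z\notin C$.

If $C_X(C)\leq X_1$, then $C_X(C)=C_{X_1}(C)$ is normalized by $H$ and $N_S(X)$. This would give $z\in C_X(C)\leq C$. Hence $C_X(C)\not\leq X_1$. As $H/X_1$ is generated by one class of involutions, $H=X_1C_H(C)$. So $k$ centralizes $C$.

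In particular $V\cap C=1$, and $X/C$ is nonabelian. By the maximality of $C$, no nontrivial characteristic subgroup of $X/C$ is normal in $H/C$. Theorem~\ref{T:pushing} yields $[X_1,k]\leq VC$. By coprime action, $[X_1,k]=[X_1,k,k]=V$.

\smallskip
\emph{Step 4: Condition (V3) holds.}

Suppose all $N_S(X)$-conjugates of $V$ lie in $X_1$. Together with $z$ they generate a subgroup which is normalized by $N_S(X)$ and, by Step~3, by $k$. This is impossible, as $z\notin C$. So there is an $N_S(X)$-conjugate $V'$ of $V$ with $V'\not\leq X_1$.

Since $V'\unlhd X$, we have $V'\cap X_1=V'\cap V=[V,V']=\gen v$ and $D:=VV'\cong D_8$. Set $X_0:=C_{X_1}(k)$. Then $X_1=V\times X_0$, and $X_0$ is normal in $X=X_1\gen a$. As $X_0\cap V'=1$, it follows that
\[X=D\times X_0.\]
Put $J_0:=J(X_0)$. Since $X\leq N_T(V)\leq N_T(\hat V)$, property (E1) gives $J(N_T(V))=J(X)=D\times J_0$. This is (V3). As in Section~\ref{S:dihedral}, we get $Y_V=V\times J_0=J(X_1)$ and $Y_{V'}=V'\times J_0$. Fix $t\in V'\setminus V$.

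\smallskip
\emph{Step 5: Condition (V2) holds.}

Set $\Omega:=\Omega_1(Z(Y_V))$ and $\Gamma:=\Aut_\E(\Omega)$. The group $\Omega$ contains $z$ and is normalized by $H$. So by (E1) it is extremal, with $J(N_T(\Omega))=J(X)=Y_V\gen t$. This group induces $\gen\tau$ on $\Omega$, where $\tau$ is the transvection with center $v$ induced by $t$.

We claim that no $2$-subgroup of $\Gamma$ contains two distinct conjugates of $\tau$. By (E2), to prove this we may assume that $\Omega$ is fully $\E$-normalized. Then $\Aut_T(\Omega)$ is a Sylow $2$-subgroup of $\Gamma$. If $\gamma\in\Gamma$ and $\tau^\gamma\in\Aut_T(\Omega)$, then $\gamma$ extends to $Y_V\gen t=J(N_T(\Omega))$ by the extension axiom. The extension maps this group into $N_T(\Omega)$, and hence onto itself. So $\tau^\gamma=\tau$, proving the claim.

Thus, for any two distinct conjugates of $\tau$, the linear form of each takes the value $1$ on the center of the other. Let $s\in N_S(Y_V)$. Then $s$ normalizes $\Omega$, $\Gamma$ and $J(N_T(\Omega))$, so it centralizes $\tau$ and $v$. The conjugate $\tau':=\tau^k$ has center $u\in V\setminus\gen v$. Its conjugate $\tau'':=(\tau')^s$ is a $\Gamma$-conjugate of $\tau$ with center $u^s$.

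Suppose $V^s\neq V$, so that $u^s\notin V$. Then the linear form of $\tau''$ takes the value $1$ on both $v$ and $u$. It therefore vanishes on $uv$, which is the center of $(\tau')^\tau\neq\tau''$. This contradiction proves (V2).

\smallskip
\emph{Step 6: Condition (V1) holds, and every subgroup $P$ with $\hat V\leq P\leq C_T(V)$ is moving.}

Set $P_1:=C_T(V)=C_T(\hat V)$ and let $y\in P_1$. By (E1), $y$ normalizes $X=B(N_T(\hat V))$. So $(V')^y$ is a normal four-subgroup of $X$ meeting $X_1$ in $\gen v$. It meets $X_0$ trivially, and so it lies in $C_X(X_0)=D\times Z(X_0)$. Its projection to $D$ is $V'$. Hence it is centralized by $Y_{V'}=V'\times J_0$.

Now \eqref{E:unique}, which depends only on (V2), gives $(V')^y=V'$. Therefore $[P_1,t]\leq P_1\cap V'\leq V$.

As $\hat V$ is fully $\E$-normalized, the automorphism of $\hat V$ induced by $k$ extends to some $\theta\in\Aut_\E(P_1)$. The automorphisms $c_t$ and $c_t^\theta$ of $P_1$ centralize $P_1/V$, and they generate a group inducing $S_3$ on $\{z,z_1,z_2\}$. This group contains a $3$-element $\theta_1$ which moves $z$. Then $P_1=V\times C_{P_1}(\theta_1)$, which gives (V1). Moreover, $\theta_1$ normalizes every subgroup between $V$ and $P_1$.

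\smallskip
\emph{Step 7: We prove (b).}

Apply Proposition~\ref{P:dichotomy}. If its second alternative held, then $W\gen z$ would be moving by Step~6, contrary to \eqref{E:star}. So every member of $\A(T)$ contains an $S$-conjugate of $V$.

Let $P\leq T$ and $A\in\A(T)$ with $A\leq Z(P)$. Then $z\in A$, and $\hat V\leq P^s\leq C_T(V)$ for some $s\in S$. By Step~6, $P^s$ is moving, and hence so is $P$.
\end{proof}

\section{The proof of Theorem~\ref{T:main}}\label{S:main}

We first recall some facts about a locality $(\L,\Delta,S)$ with a partial normal subgroup $\N$. Put $T:=\N\cap S$.
\begin{itemize}
\item[(L1)] If $P\in\Delta$ and $P\leq S_f$, then $c_f$ is an isomorphism $N_\L(P)\to N_\L(P^f)$ taking $N_\N(P)$ to $N_\N(P^f)$ \cite[Lemma~3.10]{He}. One can choose $f$ such that $N_S(P)\leq S_f$ and $N_S(P^f)$ is a Sylow subgroup of $N_\L(P^f)$ \cite[Lemma~2.10]{Ch}.
\item[(L2)] $T$ is strongly closed, and $P^nT=PT$ for $n\in\N$ and $P\leq S_n$. Every $f\in\L$ is a product $nh$ with $n\in\N$, $h\in N_\L(T)$ and $S_f=S_{(n,h)}$ \cite[3.1, 3.11, 3.12]{Ch}.
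\item[(L3)] There is a set $\R(\N)\subseteq\Delta$, denoted $R_\Delta(S\N)$ in \cite{He}, with the following properties \cite[Lemmas~6.3, 6.5, 6.7, 6.8]{He}. Every $n\in\N$ is the product of a word $w=(t,n_1,\dots,n_r)$ with $S_w=S_n$, $t\in T$, $S_{n_i}\in\R(\N)$ and $n_i\in O^p(N_\N(S_{n_i}))$. An element of $C_S(T)$ centralizes $\N$ if it centralizes $O^p(N_\N(P))$ for all $P\in\R(\N)$. Each $P\in\R(\N)$ satisfies $O_p(N_\N(P))=P\cap T$, and $C_S(T)\leq P$ if $\L$ is of objective characteristic $p$.
\end{itemize}

\textbf{For the rest of this section let $(\L,\Delta,S)$ be a linking locality over $\F$. Fix a subcentric locality $(\L^s,\F^s,S)$ with $\L^s|_\Delta=\L$, and let $\N^s\unlhd\L^s$ satisfy $\N^s\cap\L=\N$. Set $C:=C_S(\N)$ and $C^\circ:=C_S(\N^s)$.}

Here $\L^s$ and $\N^s$ exist by \cite[Theorem~3.31]{He}. Note that $C^\circ\leq C\leq C_S(T)$ and $C\unlhd S$. We also need the following.
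\begin{itemize}
\item[(L4)] An object $P\in\F^s$ lies in $\F^{cr}$ if and only if $P=O_p(N_{\L^s}(P))$ \cite[Lemma~6.2]{He19}.
\item[(L5)] We have $\N^\perp\cap S=C^\circ$, $\N^\perp=C^\circ O^p_{N_\L(T)}(C_\L(T))$ and $C_\L(T)=C_S(T)\N^\perp$. Moreover $\mathfrak{foc}(C_\F(T))\leq C^\circ$. The same statements hold for $\L^s$ and $\N^s$ \cite[Lemmas~7.2 and 8.8, Corollary~9.9]{He}.
\end{itemize}
So Theorem~\ref{T:main} is the assertion that $C=C^\circ$.

Call $X\in\F^s$ \emph{visible} if $N_{\L^s}(X)\leq N_{\L^s}(Q)$ for some $Q\in\F^{cr}$. Since $\F^{cr}\subseteq\Delta$, we then have $N_{\N^s}(X)\subseteq\N$. So $N_{\N^s}(X)$ centralizes $C$ whenever $X$ is visible.

\begin{lemma}\label{L:visible}
For every $X\in\F^s$ there is $f\in\L^s$ such that $N_S(X)\leq S_f$ and $X^f$ is visible.
\end{lemma}

\begin{proof}
We use induction on $|S:X|$. Choose $g$ as in the second part of (L1), so that $X^g\leq Q:=O_p(N_{\L^s}(X^g))\leq S$. If $X^g=Q$, then $X^g$ is visible by (L4). Otherwise, by induction, there is $h$ such that $N_S(Q)\leq S_h$ and $Q^h$ is visible. Since $N_{\L^s}(X^g)\leq N_{\L^s}(Q)$, the product $f:=gh$ is defined and $N_S(X)\leq S_f$. By (L1), $N_{\L^s}(X^f)\leq N_{\L^s}(Q^h)$.
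\end{proof}

\begin{lemma}\label{L:supplement}
Let $X\in\F^s$ with $C_S(T)\leq X$ and $S=N_S(X)T$. Then $N_{\N^s}(X)$ centralizes $C$.
\end{lemma}

\begin{proof}
Let $X$ be a counterexample with $|N_S(X)|$ maximal. Choose $f$ as in Lemma~\ref{L:visible}, and write $f=nh$ as in (L2), with $n\in\N^s$. Then $S=N_S(X)^nT\leq S_h$. So $h$ normalizes $S$, and $X^n=(X^f)^{h^{-1}}$ is visible.

Decompose $n$ as in (L3), and set $P_i:=S_{n_i}$. Then $P_i$ contains $C_S(T)$ and the image of $N_S(X)$ under successive conjugation by $t,n_1,\dots,n_{i-1}$. By (L2), $P_iT=S$. Either $P_i=S$, which is visible, or $|N_S(P_i)|>|P_i|\geq|N_S(X)|$. In both cases $n_i$ centralizes $C$. So does $t$, and hence so does $n$.

Thus the isomorphism $c_n\colon N_{\L^s}(X)\to N_{\L^s}(X^n)$ fixes $C$ pointwise. It takes $N_{\N^s}(X)$ to $N_{\N^s}(X^n)$, which centralizes $C$. Therefore $X$ is not a counterexample.
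\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume $C\neq C^\circ$. Set $\ov S:=S/C^\circ$, and choose $z\in C$ such that $\ov z$ is an element of order $p$ in $Z(\ov S)$. Put $T_1:=TC_S(T)$.

\smallskip
\emph{Step 1: We define the subsystem to which Theorem~\ref{T:center} will be applied.}

By \cite[Corollary~3.37]{He}, $\M:=\gen{\N^s,C_{\L^s}(T)}$ is a partial normal subgroup of $\L^s$ with $\M\cap S=T_1$. It contains $\N^s(\N^s)^\perp$, so it is centric, that is, $\M^\perp\subseteq\M$ \cite[Lemma~9.20]{He}. Consequently $\G:=\F_{T_1}(\M)$ is a normal subsystem of $\F$ and $\G^c\subseteq\F^q\subseteq\F^s$ \cite[Lemmas~9.18, 10.9(c), 10.11(d),(e)]{He}.

By (L5), $C^\circ$ is strongly closed. So the factor systems $\ov\F:=\F/C^\circ$ and $\ov\G:=\G/C^\circ$ are saturated. Their morphisms are induced by morphisms between overgroups of $C^\circ$, so $\ov\G$ is weakly normal in $\ov\F$.

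If $C^\circ\leq P\leq T_1$ and $\ov P\in\ov\G^c$, then $P\in\G^c\subseteq\F^s$. In that case also $C_S(T)\leq P$, because $[T_1,C_S(T)]\leq\mathfrak{foc}(C_\F(T))\leq C^\circ$.

\smallskip
\emph{Step 2: If $P\in\F^s$ and $C^\circ\leq P\leq T_1$, then every element of $\Aut_{\ov\G}(\ov P)$ is induced by an element of $N_{\N^s}(P)$.}

Such an automorphism is induced by some $g\in N_\M(P)$ \cite[Lemma~3.11(b)]{He}. By (L5) and \cite[Lemma~3.15, Theorem~3.18]{He}, we have $\M=(\N^s(\N^s)^\perp)C_S(T)$. By the same theorem and \cite[Lemma~3.14]{He}, we can write $g=nc$ with $n\in\N^s$, $c\in C_{\L^s}(T)$ and $S_g=S_{(n,c)}$.

Now $P^n\leq S_c\cap T_1=T(S_c\cap C_S(T))$. Since $\mathfrak{foc}(C_\F(T))\leq C^\circ$, conjugation by $c$ is trivial on this group modulo $C^\circ$. Hence $x^g\in x^nC^\circ$ for all $x\in P$. So $n$ normalizes $P$ and induces the same automorphism of $\ov P$ as $g$.

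\smallskip
\emph{Step 3: We have $\ov z\notin Z(\ov\G)$.}

Assume otherwise, and let $P\in\R(\N^s)$. Then $C^\circ\gen z\leq P\cap T_1$, and $N_{\N^s}(P)$ centralizes both $C^\circ$ and $C^\circ\gen z/C^\circ$. So $O^p(N_{\N^s}(P))$ centralizes $z$. By (L3) we get $z\in C^\circ$, a contradiction.

\smallskip
\emph{Step 4: We reach a contradiction.}

Apply Theorem~\ref{T:center} to $\ov\F$, $\ov\G$ and $\ov z$. Suppose alternative (a) holds for $\ov P$, with preimage $P$. By Step~1, $P\in\F^s$, $C_S(T)\leq P$ and $S=N_S(P)T_1=N_S(P)T$. By Step~2, $N_{\N^s}(P)$ does not centralize $z$. This contradicts Lemma~\ref{L:supplement}.

So alternative (b) holds. Choose a fully $\ov\G$-centralized $\ov A\in\A(\ov{T_1})$, and let $P$ be the preimage of $C_{\ov{T_1}}(\ov A)$. Then $\ov P$ is $\ov\G$-centric, so $P\in\F^s$. By Lemma~\ref{L:visible}, $P$ has a visible conjugate $P^f$.

As $C^\circ$ and $T_1$ are strongly closed, $C^\circ\leq P^f\leq T_1$. The center of $\ov{P^f}$ contains a member of $\A(\ov{T_1})$. By (b) and Step~2, $N_{\N^s}(P^f)$ does not centralize $z$. This contradicts the visibility of $P^f$.
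\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
The formula for $\N^\perp$ follows from (L5) and $C=C^\circ$. Let $c\in C_\L(\N)\subseteq C_\L(T)$. By (L5) we can write $c=sm$ with $s\in C_S(T)$ and $m\in\N^\perp$, and then $S_c=S_{(s,m)}$ \cite[Lemma~3.14]{He}. For $n\in\N$ we get $n=n^c=(n^s)^m=n^s$, because $\N^\perp$ fixes $\N$ under conjugation \cite[Theorem~1(b)]{He}. So $s\in C\subseteq\N^\perp$, and thus $c\in\N^\perp$.

In particular $Z(\N)\subseteq\N\cap\N^\perp$. The reverse inclusion holds by \cite[Lemmas~9.13, 9.14]{He}. Parts (b) and (c) are known with $C^\circ$ in place of $C$ \cite[Lemmas~9.3, 9.11, 9.21]{He}.
\end{proof}

\section{Localities of objective characteristic $p$}\label{S:objective}

Write $\D$ for the domain of the product on $\L$. As in \cite{He}, say that $x$ \emph{commutes strongly} with $y$ if $(x,y)\in\D$ implies $(y,x)\in\D$, $xy=yx$ and $S_{(x,y)}=S_{(y,x)}$.

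\begin{proof}[Proof of Theorem~\ref{T:objective}(a)]
If $\M$ commutes with $\N$, the two inclusions hold by \cite[Theorem~1(a),(b)]{He}. Conversely, assume the inclusions and set $T:=\N\cap S$.

Decompose an element of $\N$ and an element of $\M$ as in (L3). By \cite[Lemma~5.5]{He}, it suffices to show that each letter $x$ of the first word commutes strongly with each letter $y$ of the second. If $x\in T$ or $y\in\M\cap S$, this is \cite[Lemma~5.4]{He}. So we may assume $(x,y)\in\D$, $x\in N_\N(P)$ and $y\in O^p(N_\M(Q))$, where $P=S_x\in\R(\N)$ and $Q=S_y$.

Since $y$ centralizes $T$, \cite[Lemma~3.2(a)]{Ch} gives
\[X:=S_{(x,y)}=P\cap Q=S_{(y,x^y)}\in\Delta.\]
Our assumption implies $T\leq Q$ and $\M\cap S\leq P$. So $P\cap\N\leq X\leq P$ and $Q\cap\M\leq X\leq Q$. By \cite[Lemmas~6.12, 6.13]{He}, both $N_\N(P)$ and $N_\M(Q)$ lie in $G:=N_\L(X)$, and $O_p(N_\N(X))=X\cap T$.

As $G$ has characteristic $p$, the group $O^p(C_G(X\cap T))$ centralizes $N_\N(X)$ \cite[Lemma~1.5]{He}. Hence $x^y=x$, and $x$ commutes strongly with $y$.

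Finally, suppose $\M$ commutes with $\N$. For $P\in\Delta$, the group $N_{\M\cap\N}(P)$ is abelian and normal in a group of characteristic $p$, so it is a $p$-group. By (L3), $\M\cap\N\leq S$. This implies $S_{mn}=S_{(m,n)}$ by \cite[Lemma~5.21]{He}.
\end{proof}

Part (b) of Theorem~\ref{T:objective} is proved by the following example.

\begin{example}
Let $p=2$, let $S_0\cong D_8$ be a Sylow $2$-subgroup of $H:=GL_3(2)$, and let $f$ be the central involution of $S_0$. Let $f$ act on $A_4$ as a transposition, and form the twisted wreath product
\[G:=N\rtimes H,\qquad N=K_1\times\dots\times K_{84},\qquad K_i\cong A_4.\]
Here $H$ permutes the factors as it permutes the cosets of $\gen f$, and $f$ inverts $K_1/O_2(K_1)$. Set $V_i:=O_2(K_i)$, $T:=O_2(N)=O_2(G)$, $S:=TS_0$ and
\[\Delta:=\{P\leq S\colon T\leq P,\ |P/T|\geq4\}.\]
Let $\L:=\{g\in G\colon S\cap S^g\in\Delta\}$ be the associated locality \cite[2.10]{Ch13}, and put $\N:=N\cap\L$. Since $G$ has characteristic $2$, the locality $\L$ is of objective characteristic $2$.

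We first check saturation. A group of odd order acted on by a four-group is generated by the centralizers of the three involutions. Moreover, $H$ is generated by the normalizers of the two four-subgroups of $S_0$. So $G/T$ has no strongly embedded subgroup. If $T<P\leq S$ and $|P/T|=2$, then $N_G(P)/P$ is an extension of a group of odd order by a four-group, so it has none either. Hence $\Delta$ contains all essential subgroups of $\F_S(G)$, and $\F_S(\L)=\F_S(G)$ is saturated.

Every $P\in\Delta$ contains $f$. If $n\in\N$ conjugates $P\in\Delta$ into $S$, then $[f,n]\in S\cap N=T$. So the first coordinate of $n$ lies in $V_1$. This shows $V_1\leq C_S(\N)$.

On the other hand, an involution of $H$ normalizes only four of the factors $K_i$. So a four-subgroup $E$ of $S_0$ has a regular orbit on the factors. Thus some $n\in C_N(E)\subseteq\N$ has a coordinate of order $3$, say in $K_j$. Then $V_j\not\leq C_S(\N)$.

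The group $\N^\perp\cap T$ is normalized by every element of $\L$. In particular it is normalized by the normalizers in $H$ of the four-subgroups of $S_0$, and hence by $H$. If it contained $V_1$, it would contain $V_j$, contrary to $\N^\perp\cap S\leq C_S(\N)$. Therefore $\N^\perp\cap S\neq C_S(\N)$.
\end{example}

\section{Final remarks}

Theorem~\ref{T:main} shows that $\N$ always has enough elements to determine $C_S(\E)$, where $\E$ is the normal subsystem attached to $\N$ in \cite{CH}. One may ask for more: is $\F_{S\cap\N}(\N)=\E$ for every linking locality? By \cite[Theorem~A(b)]{CH} this holds if $F^*(\F)^{cr}\subseteq\Delta$. We have not settled the general case. Our argument depends on having a central element that is moved, and it gives no information about the automorphisms that fix it.

\begin{thebibliography}{DGMP}

\bibitem[AOV]{AOV} K.~K.~S. Andersen, B.~Oliver and J.~Ventura, \emph{Fusion systems and amalgams}, Math. Z. \textbf{274} (2013).

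\bibitem[AKO]{AKO} M.~Aschbacher, R.~Kessar and B.~Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge University Press, 2011.

\bibitem[Ba]{Ba} B.~Baumann, \emph{\"Uber endliche Gruppen mit einer zu $L_2(2^n)$ isomorphen Faktorgruppe}, Proc. Amer. Math. Soc. \textbf{74} (1979), 215--222.

\bibitem[Ch13]{Ch13} A.~Chermak, \emph{Fusion systems and localities}, Acta Math. \textbf{211} (2013).

\bibitem[Ch]{Ch} A.~Chermak, \emph{Finite localities I}, preprint; numbering as cited in \cite{He}.

\bibitem[CH]{CH} A.~Chermak and E.~Henke, \emph{Fusion systems and localities -- a dictionary}, arXiv:1706.05343.

\bibitem[DGMP]{DGMP} A.~D\'iaz, A.~Glesser, N.~Mazza and S.~Park, \emph{Glauberman's and Thompson's theorems for fusion systems}, Proc. Amer. Math. Soc. \textbf{137} (2009).

\bibitem[Gl]{Gl} G.~Glauberman, \emph{Global and local properties of finite groups}, in: Finite simple groups, Academic Press, 1971.

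\bibitem[GL]{GL} G.~Glauberman and J.~Lynd, \emph{Control of fixed points and existence and uniqueness of centric linking systems}, Invent. Math. \textbf{206} (2016); arXiv:1506.01307.

\bibitem[He19]{He19} E.~Henke, \emph{Subcentric linking systems}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1506.01458.

\bibitem[He]{He} E.~Henke, \emph{Commuting partial normal subgroups and regular localities}, arXiv:2103.00955.

\bibitem[KS]{KS} H.~Kurzweil and B.~Stellmacher, \emph{The theory of finite groups: an introduction}, Springer, 2004.

\bibitem[Ni]{Ni} R.~Niles, \emph{Pushing-up in finite groups}, J. Algebra \textbf{57} (1979).

\bibitem[St]{St} B.~Stellmacher, \emph{Pushing up}, Arch. Math. (Basel) \textbf{46} (1986).

\end{thebibliography}

\end{document}
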